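\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\Sol}{{\mathrm{Sol}}}

\title[Virtual specialness of NPC graph manifolds]{A short proof of virtual specialness for nonpositively curved graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57M05; Secondary 20F65}


\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that, for aspherical compact graph manifolds, nonpositive curvature is equivalent to virtual specialness and to the virtual RFRS property. The embedding into a right-angled Artin group comes from two explicit constructions of finite covers and Britton's lemma. No virtual fibering, subgroup separability, or analysis of hyperplanes is needed.
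\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Yi Liu. The terms are explained in Section \ref{Sec-Prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{Li}}]\label{main}
For an aspherical compact graph manifold $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is nonpositively curved;
\item some finite cover of $M$ is homotopy equivalent to a special cube complex;
\item some finite-index subgroup of $\pi_1(M)$ embeds into a finitely generated right-angled Artin group;
\item $\pi_1(M)$ is virtually RFRS.
\end{enumerate}
\end{theorem}

The implications (2) $\Leftrightarrow$ (3) $\Rightarrow$ (4) are general facts, so the content lies in (1) $\Rightarrow$ (3) and (4) $\Rightarrow$ (1). Liu first reduces to mapping tori of multitwists, by the virtual fibering theorems of Svetlov \cite{Sv} and Agol \cite{Ag}. He then compares the Buyalo--Kobel'ski\u{\i}--Neumann equations \cite{BS} with a homological system of equations, using a perturbation argument in one direction and the virtual embedding criterion of Rubinstein and Wang \cite{RW} in the other. Finally he cubulates the product of the manifold with some $\RR^n$, and removes the osculations of hyperplanes in finite covers. Przytycki and Wise \cite{PW} independently treated manifolds with boundary. As they point out, their method can replace Liu's last step. It rests on Sageev's construction and on the separability of surface subgroups and of their double cosets.

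One consequence of Theorem \ref{main}, the linearity of $\pi_1(M)$, has recently been proved directly, and for all graph manifolds, by Wise \cite{Wi} and by Wu and Ye \cite{WY}. Those proofs do not give embeddings into right-angled Artin groups. To our knowledge, the two routes above are the only earlier proofs of Theorem \ref{main}.

Our proof uses none of the tools just listed. It is organized around one condition: in some finite cover, every JSJ torus injects into the first rational homology. This condition follows quickly from (4). It also leads quickly to (1), since an inner product on the homology restricts to compatible flat metrics on the tori. The implication (1) $\Rightarrow$ (3) takes three steps.
\begin{itemize}
\item A nonpositively curved metric gives a Gram matrix for each torus. We make its entries integers, and use them as the numbers of copies of that torus in a finite cover. This yields the homological condition (Lemma \ref{threeCopies}).
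\item Under that condition, the projection of a Seifert piece onto its base surface virtually extends over the whole manifold (Lemma \ref{retraction}). This gives homomorphisms to free groups.
\item A product of these homomorphisms, together with some cohomology classes, is injective on every piece. We add one generator for each torus and bend the homomorphism along the tori. The new target is a right-angled Artin group, and the new homomorphism is injective (Lemma \ref{bending}).
\end{itemize}
The cube complex in (2) is then just a cover of a Salvetti complex. We do not recover Liu's particular cubulation, which is not part of the theorem.

Several of the ideas have earlier sources. Homological survival as the link between RFRS and curvature, and the use of classes that vanish on one fiber, are taken from \cite[Lemmas 3.5, 3.6, 4.7]{Li}. Merladet Urig\"uen and Minasyan \cite{MM} pass from Euclidean quotients to nonpositive curvature in a similar way, for graphs of virtually abelian groups. Lemma \ref{Leeb} is due to Leeb \cite{Le}; we include a proof. The first step resembles Svetlov's use of metric data as weights for an immersed surface \cite{Sv}. The second is in the spirit of the canonical retraction of Haglund and Wise \cite{HW}, but here the retraction comes before specialness. The third is an abstract form of bending \cite{JM} and of Shalen's method for amalgams \cite{Sh}. Matrix versions of it appear in \cite{Wi,WY}, and Minasyan \cite[Section 2]{Mi} embeds virtually free groups into analogous HNN extensions of finite groups.

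Section \ref{Sec-Prelim} collects background. Section \ref{Sec-Tori} relates curvature to the homology of the tori. Section \ref{Sec-Embedding} constructs the embedding, and Section \ref{Sec-mainProof} deduces Theorem \ref{main}.

\section{Preliminaries}\label{Sec-Prelim}

This section fixes the conventions, which agree with those of \cite{Li}, and states the general results that we quote.

\subsection{Graph manifolds}
A \emph{graph manifold} is a compact connected orientable irreducible $3$-manifold whose JSJ pieces are all Seifert fibered. It is \emph{nonpositively curved} if its interior carries a complete Riemannian metric of nonpositive sectional curvature. A closed graph manifold is \emph{geometric} if it is Seifert fibered or a $\Sol$-manifold.

\begin{theorem}\label{background}
Let $M$ be a graph manifold.
\begin{enumerate}[\rm(a)]
\item {\rm(\cite[Theorem 3.2]{Le})} If $\partial M$ is nonempty and incompressible, then $M$ has a metric of nonpositive curvature which is flat near $\partial M$ and makes $\partial M$ totally geodesic.
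\item {\rm(\cite{KL1})} If $M$ is closed and nongeometric, and some finite cover of $M$ is nonpositively curved, then so is $M$.
\item {\rm(\cite[Lemma 2.1]{KL2})} If $M$ is closed and nongeometric, then in some finite cover every JSJ piece is the product of a circle and an orientable surface of genus at least two.
\end{enumerate}
\end{theorem}

\begin{definition}
A closed nongeometric graph manifold is \emph{plain} if every JSJ piece is a product $\Sigma\times S^1$, with $\Sigma$ an oriented surface of positive genus, and every JSJ torus lies between two distinct pieces.
\end{definition}

Every closed nongeometric graph manifold has a plain finite cover: apply (c), and then make the JSJ graph bipartite by a cover of degree at most two. Finite covers of plain manifolds are plain, because oriented circle bundles over surfaces with boundary are trivial. We refer to the JSJ pieces and JSJ tori simply as \emph{pieces} and \emph{tori}. On each torus $T$, the fibers of the two adjacent pieces form a basis of $H_1(T;\QQ)$.

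For a piece $J=\Sigma\times S^1$ we write $f$ for the fiber. For a torus $T\subset\partial J$ we write $z_T$ for the corresponding component of $\partial\Sigma$, with the boundary orientation. The only relation among the $z_T$ in $H_1(\Sigma)$ is that their sum is zero. Hence classes $\lambda_T\in H^1(T;\RR)$, one for each $T\subset\partial J$, are the restrictions of a single class in $H^1(J;\RR)$ if and only if
\begin{equation}\label{extension}
\lambda_T(f)\text{ is independent of }T,\qquad\text{and}\qquad\sum_{T\subset\partial J}\lambda_T(z_T)=0.
\end{equation}

\subsection{Right-angled Artin groups and special cube complexes}\label{Subsec-RAAG}
A \emph{right-angled Artin group} is given by a set of generators and by relations saying that certain pairs of them commute. A \emph{standard subgroup} is one generated by a subset of these generators. Finite direct products of right-angled Artin groups are right-angled Artin, and products of standard subgroups of the factors are standard. If $P_1,\dots,P_n$ are standard subgroups of $R$, then
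\begin{equation}\label{HNN}
R^*=\langle\, R,\,t_1,\dots,t_n\mid [t_i,P_i]=1\text{ for }1\le i\le n\,\rangle
\end{equation}
is again a right-angled Artin group. It is also a multiple HNN extension of $R$. By Britton's lemma \cite[Section IV.2]{LS}, $R$ embeds into $R^*$, and a word
$$r_0\,t_{i_1}^{\epsilon_1}\,r_1\cdots t_{i_m}^{\epsilon_m}\,r_m\qquad(m\geq1,\ r_k\in R,\ \epsilon_k=\pm1)$$
can be trivial only if $i_k=i_{k+1}$, $\epsilon_k=-\epsilon_{k+1}$ and $r_k\in P_{i_k}$ for some $1\le k<m$.

As in \cite{Li}, special cube complexes need not be compact. We use only two facts about them, both from \cite{HW}. The Salvetti complex of a right-angled Artin group, and each of its covers, is an aspherical special cube complex. Conversely, the fundamental group of a special cube complex embeds into a right-angled Artin group, possibly an infinitely generated one.

\subsection{The RFRS condition}\label{Subsec-RFRS}
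A group $G_0$ is \emph{RFRS} if it has a chain of finite-index subgroups $G_0\triangleright G_1\triangleright\cdots$ with trivial intersection, such that each map $G_i\to G_i/G_{i+1}$ factors through a free abelian group. This property passes to subgroups, and finitely generated right-angled Artin groups have it virtually \cite[Section 2]{Ag}. We need one well-known consequence.

\begin{lemma}\label{abelian}
Let $G$ be virtually RFRS and let $A\le G$ be free abelian of finite rank. Then $G$ has a finite-index subgroup $H$ such that $A\cap H\to H_1(H;\QQ)$ is injective. The same then holds for every finite-index subgroup of $H$.
\end{lemma}

\begin{proof}
Take a chain as above with $G_0$ of finite index in $G$, and let $K_i$ be the kernel of $A\cap G_i\to H_1(G_i;\QQ)$. Naturality gives $K_{i+1}\subset K_i$, and the RFRS condition gives $K_i\subset G_{i+1}$. So $K_i/K_{i+1}$ embeds into $H_1(G_{i+1};\QQ)$, and the rank drops whenever $K_{i+1}\neq K_i$. The sequence $K_i$ is therefore eventually equal to its intersection, which is trivial. The last assertion follows from naturality.
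\end{proof}

\section{Flat tori versus surviving tori}\label{Sec-Tori}

In this section, $M$ is a plain graph manifold. We say that the tori of $M$ \emph{survive} if $H_1(T;\QQ)\to H_1(M;\QQ)$ is injective for every torus $T$. Real coefficients give the same notion.

\begin{prop}\label{survival}
If the tori of $M$ survive, then $M$ is nonpositively curved. If $M$ is nonpositively curved, then it has a finite cover whose tori survive.
\end{prop}

Both halves go through the following linear description of the metric.

\subsection{Balanced families}

\begin{definition}
A \emph{balanced family} on $M$ consists of an inner product $q_T$ on $H_1(T;\RR)$ for each torus $T$, such that for every piece $J$, with fiber $f$, the classes $\lambda_T=q_T(f,\cdot)$ for $T\subset\partial J$ satisfy \eqref{extension}.
\end{definition}

\begin{lemma}[{Leeb \cite[Section 2.3]{Le}}]\label{Leeb}
The manifold $M$ is nonpositively curved if and only if it has a balanced family.
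\end{lemma}

\begin{proof}
Suppose $M$ is nonpositively curved, and let $|g|$ be the translation length of $g\in\pi_1(M)$ on the universal cover. By the Flat Torus Theorem \cite[II.7.1]{BH}, each $\pi_1(T)$ acts as a lattice of translations on a flat plane, so there is an inner product $q_T$ with $q_T(g,g)=|g|^2$ for $g\in\pi_1(T)$. Let $J$ be a piece with fiber $f$. The union of the axes of $f$ is a convex set $Y\times\RR$, on which $f$ acts by $(y,s)\mapsto(y,s+|f|)$. Every $g\in\pi_1(J)$ commutes with $f$, so it acts on this set by $(y,s)\mapsto(g_Y(y),s+\tau(g))$, with $g_Y$ an isometry of $Y$ \cite[II.6.8]{BH}. Translation lengths can be computed on this invariant convex set, so
$$|gf|^2-|g|^2=(\tau(g)+|f|)^2-\tau(g)^2.$$
For $T\subset\partial J$ and $g\in\pi_1(T)$, this says $q_T(f,g)=|f|\,\tau(g)$. As $\tau:\pi_1(J)\to\RR$ is a homomorphism, \eqref{extension} holds.

Conversely, let $\{q_T\}$ be balanced, and let $J=\Sigma\times S^1$ be a piece. In coordinates $(x,\theta)$ for the basis $(z_T,f)$, complete the square:
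$$q_T=\ell_T^2\,dx^2+L^2(d\theta+\beta_T\,dx)^2,\qquad \ell_T,L>0.$$
Condition \eqref{extension} says that $L$ is independent of $T$ and that $\sum\beta_T=0$. The surface $\Sigma$ has a metric $g_\Sigma$ of nonpositive curvature which equals $ds^2+\ell_T^2dx^2$ on a collar of each $z_T$, where $x\in\RR/\ZZ$. Indeed, take a large multiple of a complete finite-area hyperbolic metric on the interior. In each cusp $ds^2+\varphi(s)^2dx^2$, modify $\varphi$ to a convex function that is eventually equal to $\ell_T$, and truncate. Since $\sum\beta_T=0$, there is a closed $1$-form $\beta$ on $\Sigma$ that equals $\beta_T\,dx$ near each $z_T$. As $\beta$ is locally exact, the metric
$$g_\Sigma+L^2(d\theta+\beta)^2$$
on $J$ is locally isometric to $(\Sigma,g_\Sigma)\times\RR$, so its curvature is nonpositive. Near $T$ it equals $ds^2+q_T$. After the gluing maps are isotoped to be linear, these metrics fit together smoothly.
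\end{proof}

\subsection{From Gram matrices to covers}
Index the pieces as $J_v=\Sigma_v\times S^1$, with fibers $f_v$.

\begin{lemma}\label{integral}
If $M$ has a balanced family, then there are a balanced family $\{q_T\}$ and positive rational multiples $u_v$ of the fibers $f_v$ with the following property. For every torus $T$, with adjacent pieces $J_v$ and $J_w$, the numbers
$$n_v=q_T(u_v,u_v),\qquad n_w=q_T(u_w,u_w),\qquad m_T=q_T(u_v,u_w)$$
are integers, and $|m_T|<\min(n_v,n_w)$.
\end{lemma}

Note that $n_v$ depends only on $v$, by \eqref{extension}.

\begin{proof}
The conditions \eqref{extension} are homogeneous linear equations with integer coefficients in the entries of the $q_T$, and positive definiteness is an open condition. So there is a rational balanced family. For the unit vectors in the directions of $f_v$ and $f_w$, the required inequality is the strict Cauchy--Schwarz inequality. It persists for rational multiples $u_v$ of $f_v$ of length close enough to $1$. Now multiply all the $q_T$ by a common denominator.
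\end{proof}

\begin{lemma}\label{threeCopies}
If $M$ has a balanced family, then it has a finite cover whose tori survive.
\end{lemma}

\begin{proof}
Take the data of Lemma \ref{integral} and an integer $N>4\max_v n_v$. Each $\Sigma_v$ has connected covers of every degree which are trivial over the boundary, namely the cyclic covers dual to a nonseparating simple closed curve. Multiplying by $S^1$, we obtain three connected covers of $J_v$,
$$J_v^{1},\ J_v^{0},\ J_v^{-1},\qquad\text{of degrees}\qquad n_v,\ N-2n_v,\ n_v,$$
each trivial over $\partial J_v$.

Let $T$ be a torus between $J_v$ and $J_w$. Put $m=m_T$ and $m^\pm=\max(\pm m,0)$. Using the original gluing map, glue $J_v^a$ to $J_w^b$ along $c(a,b)$ copies of $T$, where $c(a,b)$ is given by the table
$$\begin{array}{c|ccc}
 & b=1 & b=0 & b=-1\\ \hline
a=1 & m^+ & n_v-|m| & m^-\\
a=0 & n_w-|m| & N-2n_v-2n_w+2|m| & n_w-|m|\\
a=-1 & m^- & n_v-|m| & m^+
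\end{array}$$
Exchanging $v$ and $w$ transposes the table. The row sums are the degrees of the $J_v^a$, and the column sums are the degrees of the $J_w^b$, so every boundary torus over $T$ can be used exactly once. Doing this for all $T$ gives an $N$-fold cover $M'$ of $M$. It is connected, because the middle row and column of each table are positive.

On each copy of $T$ between $J_v^a$ and $J_w^b$, consider the class $\lambda^{a,b}\in H^1(T;\RR)$ with
$$\lambda^{a,b}(u_v)=a,\qquad\lambda^{a,b}(u_w)=b.$$
We claim that these classes satisfy \eqref{extension} on every piece $J_v^a$. They all take the same value on $u_v$, hence on the fiber. Their sum over the copies of $T$ in $\partial J_v^a$ is
$$\sum_b c(a,b)\,\lambda^{a,b}=a\,q_T(u_v,\cdot),$$
since by the table both sides take the value $an_v$ on $u_v$ and the value $am$ on $u_w$. So the sum in \eqref{extension} equals $a\sum_{T\subset\partial J_v}q_T(u_v,z_T)$, which is zero because the family is balanced. This proves the claim. By the Mayer--Vietoris sequence, all these classes are restrictions of one class in $H^1(M';\RR)$.

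Let $M''\to M$ be a finite regular cover that factors through $M'$, and let $T''$ be a torus of $M''$ over $T$. The deck group is transitive on the tori over $T$. Hence for any copy of $T$ in $M'$, some covering map $M''\to M'$ over $M$ sends $T''$ onto that copy. Since $c(1,0)$ and $c(0,1)$ are positive, the pullbacks of $\lambda^{1,0}$ and $\lambda^{0,1}$ to $T''$ both extend over $M''$. They span $H^1(T'';\RR)$, so $H_1(T'';\RR)\to H_1(M'';\RR)$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{survival}]
If the tori survive, any inner product $q$ on $H_1(M;\RR)$ restricts to inner products $q_T$. They are balanced, since for each fiber $f$ the class $q(f,\cdot)$ is defined on all of $M$. So $M$ is nonpositively curved by Lemma \ref{Leeb}. The second assertion follows from Lemmas \ref{Leeb} and \ref{threeCopies}.
\end{proof}

\section{Virtual embedding into a right-angled Artin group}\label{Sec-Embedding}

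In this section, we turn the homological condition into an embedding.

\begin{prop}\label{embedding}
If $M$ is a plain graph manifold whose tori survive, then $\pi_1(M)$ virtually embeds into a finitely generated right-angled Artin group.
\end{prop}

The proof combines a topological lemma with a lemma on groups acting on trees.

\subsection{Extending the projection of a piece}

\begin{lemma}\label{retraction}
Let $M$ be plain with surviving tori, and let $J$ be a piece. Then some finite cover $\hat M$ has a piece $\hat\Sigma\times S^1$ over $J$ such that $\partial\hat\Sigma$ is disconnected, and the projection $\hat\Sigma\times S^1\to\hat\Sigma$ extends to a map $r:\hat M\to\hat\Sigma$.
\end{lemma}

\begin{proof}
Write $J=\Sigma\times S^1$. The finitely many classes $z_T$, for $T\subset\partial J$, are nonzero in $H_1(M;\QQ)/\QQ f$. So there is a homomorphism $\xi:\pi_1(M)\to\ZZ$ with $\xi(f)=0$ and $\xi(z_T)\neq0$ for all these $T$. Let $d>0$ be a common multiple of the $\xi(z_T)$, and pass to the cover corresponding to $\xi^{-1}(d\ZZ)$. A piece over $J$ is the product of $S^1$ with a cover of $\Sigma$, whose boundary circles over $z_T$ have degree $d/|\xi(z_T)|$. Replacing $M$, $J$ and $\xi$ by this cover, this piece and $\xi/d$, we may assume that every $\xi(z_T)$ is $\pm1$.

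These values sum to zero. So the number $k$ of boundary circles of $\Sigma$ is even, and we can label them $z_i$, for $i\in\ZZ/k$, so that $\xi(z_i)=(-1)^i$. Put $T_i=z_i\times S^1$, let $p:J\to\Sigma$ be the projection, and choose homeomorphisms $\gamma_i:S^1\to z_i$ of degree $(-1)^i$. The map $\gamma_i^{-1}\circ p:T_i\to S^1$ represents the restriction of $\xi$. By homotopy extension, $\xi$ is represented by a map $h:M\to S^1$ with
$$p=\gamma_i\circ h\quad\text{on }T_i.$$
For each $j\in\ZZ/k$, the maps $\gamma_{i+j}\circ\gamma_i^{-1}$ form a homeomorphism of $\partial\Sigma$. It preserves orientation on all components if $j$ is even, and reverses it on all components if $j$ is odd. By the classification of surfaces, it extends to a homeomorphism $\phi_j$ of $\Sigma$, and we take $\phi_0$ to be the identity. Thus
$$\phi_j\circ\gamma_i=\gamma_{i+j}.$$

Let $W$ be the closure of $M\setminus J$. Take copies $J_j$ of $J$ and $W_j$ of $W$, for $j\in\ZZ/k$, and for all $i,j$ glue the torus $T_i$ of $J_j$ to the torus $T_i$ of $W_{i+j}$. The result is a $k$-fold cover of $M$, possibly disconnected. Map it to $\Sigma$ by
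$$r=\phi_j\circ p\quad\text{on }J_j,\qquad\qquad r=\gamma_j\circ h\quad\text{on }W_j.$$
The definitions agree along the gluing tori, since $\phi_j\circ p=\phi_j\circ\gamma_i\circ h=\gamma_{i+j}\circ h$ on $T_i$. On $J_0$ we have $r=p$. Let $\hat M$ be the component containing $J_0$.
\end{proof}

\subsection{Bending along the edges}
Let a group $G$ act on a tree. For a subgroup $H$, we write $H_v$ and $H_e$ for the stabilizers in $H$ of a vertex $v$ and an edge $e$. A \emph{half-edge} is a pair $(v,e)$ in which $v$ is an endpoint of $e$.

\begin{definition}
A half-edge $(v,e)$ is \emph{detected} on $H\le G$ if there are a finitely generated right-angled Artin group $R$, a standard subgroup $P\le R$, and a homomorphism $\rho:H\to R$ which is injective on $H_v$ and satisfies $H_v\cap\rho^{-1}(P)=H_e$.
\end{definition}

\begin{lemma}\label{bending}
Let $G$ act on a tree with at least one edge, without inversions and with finitely many orbits of edges. If every half-edge is detected on some finite-index subgroup, then $G$ virtually embeds into a finitely generated right-angled Artin group.
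\end{lemma}

\begin{proof}
If $(v,e)$ is detected on $H$, then it is detected on every subgroup of $H$, and $(gv,ge)$ is detected on $gHg^{-1}$. So all half-edges are detected on one finite-index normal subgroup. This subgroup still has finitely many orbits of edges, and we replace $G$ by it.

Let $e_1,\dots,e_n$ represent the orbits of edges. Choose a detecting homomorphism for each of their $2n$ half-edges, and let $\rho:G\to R$ be the product of these. Then $\rho$ is injective on every vertex stabilizer. Let $P_i\le R$ be the product of the two standard subgroups belonging to the halves of $e_i$ with the other $2n-2$ factors of $R$. Then
\begin{equation}\label{detect}
G_v\cap\rho^{-1}(P_i)=G_{e_i}\quad\text{for both endpoints $v$ of $e_i$.}
\end{equation}
We embed $G$ into the group $R^*$ defined by \eqref{HNN}.

Orient each $e_i$, and write $e_i^{-1}$ for its reverse. Every oriented edge has the form $ge_i^{\epsilon}$, with unique $i$ and $\epsilon=\pm1$. Give it the label
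$$\rho(g)\,t_i^{\epsilon}\,\rho(g)^{-1}\in R^*.$$
The label does not depend on the choice of $g$, because $\rho(G_{e_i})\subset P_i$ commutes with $t_i$. For vertices $x,y$, let $t(x,y)$ be the product of the labels along the geodesic from $x$ to $y$. Opposite edges have inverse labels, and the labelling is equivariant, so
$$t(x,y)\,t(y,z)=t(x,z),\qquad t(gx,gy)=\rho(g)\,t(x,y)\,\rho(g)^{-1}.$$
Fix a vertex $o$. These two identities show that
$$\Phi(g)=t(o,go)\,\rho(g)$$
defines a homomorphism $\Phi:G\to R^*$.

Suppose $\Phi(g)=1$. If $go\neq o$, write the geodesic from $o$ to $go$ as $g_1e_{i_1}^{\epsilon_1},\dots,g_me_{i_m}^{\epsilon_m}$. Then
$$\Phi(g)=\rho(g_1)\,t_{i_1}^{\epsilon_1}\,\rho(g_1^{-1}g_2)\,t_{i_2}^{\epsilon_2}\cdots t_{i_m}^{\epsilon_m}\,\rho(g_m^{-1}g).$$
Britton's lemma gives an index $k$ with $i_k=i_{k+1}=i$, $\epsilon_k=-\epsilon_{k+1}$ and $\rho(g_k^{-1}g_{k+1})\in P_i$. Let $v$ be the terminal vertex of $e_i^{\epsilon_k}$. The $k$-th edge of the geodesic ends at $g_kv$, and the next one starts at $g_{k+1}v$, so $g_k^{-1}g_{k+1}\in G_v$. By \eqref{detect}, $g_k^{-1}g_{k+1}$ fixes $e_i$. Thus the geodesic backtracks, which is absurd. Hence $go=o$, and $\rho(g)=\Phi(g)=1$. As $\rho$ is injective on $G_o$, we get $g=1$.
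\end{proof}

\begin{proof}[Proof of Proposition \ref{embedding}]
We apply Lemma \ref{bending} to the action of $G=\pi_1(M)$ on the Bass--Serre tree of the JSJ decomposition. An orbit of half-edges corresponds to a piece $J$ and a torus $T\subset\partial J$, and it suffices to detect one half-edge in each orbit. Take $\hat M$, $\hat\Sigma$ and $r$ from Lemma \ref{retraction}, and a boundary circle $z$ of $\hat\Sigma$ such that $z\times S^1$ covers $T$. With a base point on $z\times S^1$, put $H=\pi_1(\hat M)$. The orbit contains a half-edge $(v,e)$ with
$$H_v=\pi_1(\hat\Sigma)\times\pi_1(S^1),\qquad H_e=\langle z\rangle\times\pi_1(S^1).$$
Since $\partial\hat\Sigma$ is disconnected, $z$ belongs to a basis of the free group $\pi_1(\hat\Sigma)$. So $R=\pi_1(\hat\Sigma)\times\ZZ$ is a right-angled Artin group in which $P=\langle z\rangle\times\ZZ$ is standard. Since the tori survive, some homomorphism $\eta:G\to\ZZ$ is nonzero on the fiber of $J$. On $H_v$ the map $r_*$ is the projection to the first factor. Therefore $\rho=(r_*,\eta):H\to R$ is injective on $H_v$, and $H_v\cap\rho^{-1}(P)=H_e$.
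\end{proof}

\section{Proof of the main theorem}\label{Sec-mainProof}

We first record the formal implications and settle the geometric manifolds.

\begin{lemma}\label{formal}
In Theorem \ref{main}, {\rm(2)} $\Leftrightarrow$ {\rm(3)} $\Rightarrow$ {\rm(4)}.
\end{lemma}

\begin{proof}
We use the facts in Subsections \ref{Subsec-RAAG} and \ref{Subsec-RFRS}. Under (2), a finite-index subgroup of $\pi_1(M)$ embeds into a right-angled Artin group. Being finitely generated, it lies in a finitely generated standard subgroup, which is itself right-angled Artin. This gives (3). Under (3), a finite cover of $M$ and a cover of a Salvetti complex have isomorphic fundamental groups. Both are aspherical, so (2) holds. Finally, (3) implies (4) because subgroups of virtually RFRS groups are virtually RFRS.
\end{proof}

\begin{lemma}\label{geometric}
Theorem \ref{main} holds if $M$ is closed and geometric.
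\end{lemma}

\begin{proof}
We use the classification in \cite{Sc}. If the geometry of $M$ is $\mathbf{E}^3$ or $\mathbf{H}^2\times\RR$, then (1) holds, and $M$ is finitely covered by the product of a closed orientable surface and a circle. Orientable surface groups embed into finitely generated right-angled Artin groups \cite{CW}. So (3) holds, and hence all four statements do.

Otherwise the geometry is $\mathrm{Nil}$, $\widetilde{\mathrm{SL}}_2$ or $\Sol$, and it is classical that (1) fails \cite{GW,Ya,Eb}. Some finite cover of $M$ is an oriented circle bundle of nonzero Euler number, or a torus bundle with Anosov monodromy. Every further finite cover is a bundle of the same kind, so the fundamental group of its fiber maps to zero in its first rational homology. By Lemma \ref{abelian}, (4) fails, and hence all four statements do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
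Suppose first that $M$ is closed. By Lemma \ref{geometric}, we may assume that it is nongeometric, so it has a plain finite cover $M'$. By Lemma \ref{formal}, two implications remain.

For (1) $\Rightarrow$ (3), lift the metric to $M'$. Proposition \ref{survival} gives a finite cover whose tori survive, and Proposition \ref{embedding} applies to that cover.

For (4) $\Rightarrow$ (1), apply Lemma \ref{abelian} to one subgroup $\pi_1(T)\le\pi_1(M')$ for each torus $T$ of $M'$. Take a finite-index normal subgroup of $\pi_1(M')$ contained in all the resulting subgroups. By normality, all the tori of the corresponding cover survive. This cover is nonpositively curved by Proposition \ref{survival}, and so is $M$ by Theorem \ref{background}(b).

Now suppose that $\partial M$ is nonempty. We show that (1) and (3) both hold, which suffices by Lemma \ref{formal}. If $\partial M$ is compressible, then $M$ is a solid torus and this is clear. Otherwise take the metric of Theorem \ref{background}(a), which is a product near the boundary. Attaching half-infinite cylinders gives (1). The double of $M$ is a closed nonpositively curved graph manifold, so it satisfies (3) by the closed case. It retracts onto $M$, so its fundamental group contains $\pi_1(M)$, and $M$ satisfies (3) as well.
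\end{proof}

\end{document}
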